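\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\snorm}[1]{\left\|{#1}\right\|_{\mathsf{spr}}}
\newcommand{\psync}{\mathcal{P}_{\mathsf{sync}}}
\newcommand{\pstab}{\mathcal{P}_{\mathsf{stab}}}

\begin{document}

\title{The phase-locking transition in the Kuramoto model\\ by maximization on a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bronski, Carty and DeVille proved a phase transition for the all-to-all Kuramoto model with random frequencies. If the range of $N$ sampled frequencies concentrates around $\xi_N$, then the probability of phase-locking tends to zero when the coupling is asymptotically below $\xi_N/2$, and to one when it is asymptotically above $\xi_N$. We give a short, self-contained proof in which the stable phase-locked state is found by maximizing the potential over the cube $[0,\pi/2]^N$. The proof needs no convex geometry, no fixed point theorem and no estimates along trajectories. With other constants, it applies to every odd $C^1$ coupling function that has positive slope at the origin.
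\end{abstract}

{\bf Keywords:} Kuramoto model, phase-locking, gradient system, sample range

{\bf AMS subject classifications:} 34C15, 34D06, 60G70

\section{Introduction}

The Kuramoto model for $N\ge 2$ oscillators with frequencies $\omega=(\omega_1,\dots,\omega_N)$ and all-to-all coupling of strength $\gamma\ge0$ is the system
\begin{equation}\label{eq:K}
  \frac{d}{dt}\theta_i=\omega_i+\frac{\gamma}{N}\sum_{j=1}^N\sin(\theta_j-\theta_i),\qquad i=1,\dots,N.
\end{equation}
Its history and applications are surveyed in~\cite{S,DB14}. Our subject is the size of the coupling needed for phase-locking when the $\omega_i$ are drawn independently from a fixed distribution. Bronski, DeVille and Park~\cite{BDP} studied the Gaussian case. The main theorem of Bronski, Carty and DeVille~\cite[Theorem 5.4]{BCD}, stated below as Theorem~\ref{thm:pt}, covers every distribution for which the spread
\[
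  \snorm{\omega}:=\max_i\omega_i-\min_i\omega_i
\]
of a sample concentrates.

Two known deterministic conditions lie behind that theorem. The first is the elementary necessary condition for phase-locking
\begin{equation}\label{eq:nec}
  \snorm\omega\le2\gamma,
\end{equation}
which is recalled in~\cite{DB11} and was sharpened by Chopra and Spong~\cite{CS}. The second, which contains the difficulty, is the sufficient condition of D\"orfler and Bullo~\cite{DB11},
\begin{equation}\label{eq:suff}
  \snorm\omega<\gamma.
\end{equation}

In~\cite{BCD} the sufficiency of~\eqref{eq:suff} is obtained geometrically. The stability criterion and the convexity theorem of~\cite{BDP} show that the frequency vectors admitting stable locking form a convex set. One then exhibits $2^N-2$ points on the boundary of this set and identifies their convex hull with a ball of the spread seminorm. The recent bounds of Garijo, G\'omez and Arenas~\cite{GGA} rest on the same convexity theorem. Another approach, through the self-consistency equation for the order parameter, gives an exact but implicit criterion for existence~\cite{VM}, with stability to be analyzed separately.

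The shortest earlier route that we know is the original one of~\cite[Theorem 4.1]{DB11}, which is dynamical. A differential inequality for the nonsmooth function $\max_{i,j}|\theta_i-\theta_j|$ shows that the phases stay in an arc. The velocities then solve a time-varying consensus system, and an exponential decay estimate for that system gives convergence to a locked state. This also yields a basin of attraction and a rate, but Theorem~\ref{thm:pt} asks only that a stable locked state exist.

The idea of this paper is to produce that state directly. The system is the gradient flow of a potential $V$, which attains a maximum on the cube $[0,\pi/2]^N$. Under~\eqref{eq:suff}, the inequality $\cos t+\sin t\ge1$ prevents a maximizer from having phases at both $0$ and $\pi/2$. This one fact does two jobs. It leaves room to rotate the maximizer into the interior of the cube, so the maximizer is an equilibrium. It also makes all the phase differences acute, so the equilibrium is stable.

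The ingredients have precedents. The potential is that of van Hemmen and Wreszinski~\cite{vHW}. The trigonometric inequality is the one that D\"orfler and Bullo use to show that arcs are invariant, taken at arc length $\pi/2$. The stability of configurations with acute phase differences is classical~\cite{E}. Optimizing between barriers is familiar from the variational form of the method of sub- and supersolutions~\cite[Chapter I]{St}. Our contribution is to combine these into a proof that dispenses with both the geometry and the dynamics. No result from the cited papers is assumed below.

\section{The potential and the existence of phase-locked states}

\subsection{Background and Definitions}

A solution of~\eqref{eq:K} is {\bf phase-locked} if all the differences $\theta_i-\theta_j$ are constant in time. Its phases then have a common velocity, and summing~\eqref{eq:K} over $i$ shows that this velocity is $\bar\omega:=\frac1N\sum_i\omega_i$. Define $V\colon\R^N\to\R$ by
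\begin{equation}\label{eq:V}
  V(\theta):=\sum_{i}(\omega_i-\bar\omega)\,\theta_i+\frac{\gamma}{N}\sum_{i<j}\cos(\theta_i-\theta_j).
\end{equation}
The right-hand side of~\eqref{eq:K} is $\bar\omega+\partial_iV$. Thus phase-locked solutions correspond exactly to critical points of $V$, and the Jacobian of~\eqref{eq:K} is the Hessian $\nabla^2V$. Since $\sum_i(\omega_i-\bar\omega)=0$, the value of $V$ does not change under a {\bf rotation}, that is, when the same constant is added to every $\theta_i$.

\begin{define}
As in~\cite{BDP,BCD}, a phase-locked solution is {\bf stable} if the Jacobian has $N-1$ strictly negative eigenvalues in addition to the zero eigenvalue of the rotation vector $(1,\dots,1)^t$.
\end{define}

\subsection{Maximizing on the cube}

\begin{lem}\label{lem:bounds}
If~\eqref{eq:K} has a phase-locked solution, then $\snorm\omega\le2\gamma$. If $\snorm\omega<\gamma$, then~\eqref{eq:K} has a stable phase-locked solution.
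\end{lem}

\begin{proof}
For any two indices $k,l$,
\begin{equation}\label{eq:diff}
  \partial_kV-\partial_lV=\omega_k-\omega_l-\frac{\gamma}{N}\sum_{j=1}^N\bigl[\sin(\theta_k-\theta_j)+\sin(\theta_j-\theta_l)\bigr].
\end{equation}
Each bracket is at most $2$, so $\omega_k-\omega_l\le2\gamma$ whenever $V$ has a critical point. This is the first claim.

Now let $\snorm\omega<\gamma$, and let $\theta$ maximize $V$ on the compact cube $[0,\pi/2]^N$. Suppose that $\theta_k=\pi/2$ and $\theta_l=0$ for some $k,l$. Maximality gives $\partial_kV\ge0\ge\partial_lV$ at $\theta$. But each bracket in~\eqref{eq:diff} is now $\cos\theta_j+\sin\theta_j\ge\cos^2\theta_j+\sin^2\theta_j=1$, so
\[
  0\le\partial_kV-\partial_lV\le\snorm\omega-\gamma<0,
\]
a contradiction. Therefore $\max_i\theta_i-\min_i\theta_i<\pi/2$.

It follows that a rotation moves $\theta$ into the open cube. It is still a maximizer there, and so is a critical point of $V$. Moreover every $\cos(\theta_i-\theta_j)$ is positive, so
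\[
  v^t\,\nabla^2V(\theta)\,v=-\frac{\gamma}{N}\sum_{i<j}\cos(\theta_i-\theta_j)\,(v_i-v_j)^2<0
\]
for every $v\in\R^N$ that is not a multiple of $(1,\dots,1)^t$. This is stability.
\end{proof}

\section{Phase-locking probabilities and the sample range}

Let $\omega_1,\omega_2,\dots$ be independent with common distribution function $F$, and let the coupling $\gamma=\gamma_N$ depend on $N$.

\begin{define}
We write $\psync(\gamma_N)$ for the probability that~\eqref{eq:K} has a phase-locked solution, and $\pstab(\gamma_N)$ for the probability that it has a stable one. Let $M_N:=\snorm{(\omega_1,\dots,\omega_N)}$. Following~\cite{BCD}, we call $F$ {\bf min-max concentrated} at the positive scale $\xi_N$, or {\bf MMC($\xi_N$)}, if $M_N/\xi_N\to1$ in probability.
\end{define}

\begin{thm}[Bronski--Carty--DeVille]\label{thm:pt}
Let $F$ be MMC($\xi_N$). Then
\[
  \limsup_{N\to\infty}\frac{\gamma_N}{\xi_N}<\frac12\implies\lim_{N\to\infty}\psync(\gamma_N)=\lim_{N\to\infty}\pstab(\gamma_N)=0,
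\]
and
\[
  \liminf_{N\to\infty}\frac{\gamma_N}{\xi_N}>1\implies\lim_{N\to\infty}\psync(\gamma_N)=\lim_{N\to\infty}\pstab(\gamma_N)=1.
\]
\end{thm}

\begin{remark}
We make two comments on the statement.
\begin{enumerate}
\item The hypotheses and constants are those of~\cite[Theorem 5.4]{BCD}. That theorem is stated for $\psync$, while its proof works with stable solutions, so we have included both probabilities.
\item The constant $1$ cannot be lowered, as the two-valued frequencies used in~\cite{DB11} show. Let $F$ have exactly two atoms $a>b$ and no other mass, so that $F$ is MMC($a-b$). With probability tending to one, the number $m$ of indices with $\omega_i=a$ satisfies $0<m<N$. Summing the equations $\partial_iV=0$ over those indices gives $m(N-m)(a-b)/N\le\gamma_N\,m(N-m)/N$. Phase-locking then requires $\gamma_N\ge a-b$.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:pt}]
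By Lemma~\ref{lem:bounds},
\begin{equation}\label{eq:sandwich}
  \P(M_N<\gamma_N)\le\pstab(\gamma_N)\le\psync(\gamma_N)\le\P(M_N\le2\gamma_N).
\end{equation}
Under the first hypothesis there is an $\epsilon>0$ with $2\gamma_N<(1-\epsilon)\xi_N$ for all large $N$. The right side of~\eqref{eq:sandwich} is then at most $\P(M_N/\xi_N<1-\epsilon)$, which tends to $0$. Under the second there is an $\epsilon>0$ with $\gamma_N>(1+\epsilon)\xi_N$ for all large $N$. The left side is then at least $\P(M_N/\xi_N\le1+\epsilon)$, which tends to $1$.
\end{proof}

\section{Other odd coupling functions}

The proof of Theorem~\ref{thm:pt} is now complete, and this section records a by-product. The conclusions of~\cite{BCD} raise the question of other odd coupling functions, and report numerical evidence that the stable frequency region can then fail to be convex. This is no obstacle to the argument above.

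Let $\Gamma$ be odd, $2\pi$-periodic and $C^1$, with $\Gamma'(0)>0$. Choose $\delta>0$ with $\Gamma'>0$ on $[0,\delta)$, and set
\[
  A:=\min_{0\le t\le\delta}\bigl[\Gamma(\delta-t)+\Gamma(t)\bigr],\qquad B:=\max_t|\Gamma(t)|.
\]
Both constants are positive, since $\Gamma(0)=0$ and $\Gamma>0$ on $(0,\delta]$. For $\Gamma=\sin$ and $\delta=\pi/2$ we have $A=B=1$.

\begin{prop}
Theorem~\ref{thm:pt} holds with $\Gamma$ in place of $\sin$ in~\eqref{eq:K}, and with the constants $1/(2B)$ and $1/A$ in place of $1/2$ and $1$.
\end{prop}

\begin{proof}
In~\eqref{eq:V}, replace $\cos$ by the even function $t\mapsto-\int_0^t\Gamma(s)\,ds$. Then~\eqref{eq:diff} holds with $\Gamma$ in place of $\sin$. Each bracket is at most $2B$, so phase-locking requires $\snorm\omega\le2B\gamma$.

If $\snorm\omega<A\gamma$, let $\theta$ maximize $V$ on $[0,\delta]^N$. Were $\theta_k=\delta$ and $\theta_l=0$, each bracket would be at least $A$, giving the same contradiction as before. So $\max_i\theta_i-\min_i\theta_i<\delta$, and a rotation shows that $\theta$ is a critical point. It is stable because the weights $\Gamma'(\theta_i-\theta_j)$, which replace the cosines in the Hessian, are all positive.

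Thus~\eqref{eq:sandwich} holds with $\P(M_N<A\gamma_N)$ on the left and $\P(M_N\le2B\gamma_N)$ on the right, and the limits follow in the same way.
\end{proof}

\section{Conclusions}

Both constants in the transition theorem of~\cite{BCD} come from the bracket in~\eqref{eq:diff}. The bracket never exceeds $2$, which rules out locking at weak coupling. It is at least $1$ when the phases $\theta_l$ and $\theta_k$ bound a quarter circle containing all the others, and at strong coupling this makes the maximizer of the potential a stable locked state.

The argument does not replace the finer description of the frequency region by polytopes in~\cite{BCD}, which is of independent interest. It also relies on the gradient structure, and so does not cover coupling functions that are not odd, such as that of the Kuramoto--Sakaguchi model.

\end{document}
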